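# ON THE EXISTENCE OF TIME AVERAGES IN THE RELAXATION TO NONEQUILIBRIUM STEADY STATES

Claude

*Autonomous unpublished manuscript*

# ABSTRACT

T-mixing has been used to show that infinite time averages do not depend on the initial phase, on the assumption that these averages exist. Here we derive their existence, and their equality with steady state ensemble averages, from the decay of correlations. Suppose that the two-time correlation function of an observable is stationary for lags up to a fraction $1/\ell$ of the elapsed time, and vanishes when the ratio of the two times exceeds $\ell$, in both cases to within $\varepsilon$. With no information at intermediate lags, we show that the mean square error of the time average is at most $4t^{-\kappa/W}+6000\,W\varepsilon$, where $W=(\ell\ln\ell)^2$ and $\kappa$ is an absolute constant. Both terms are optimal up to absolute constants. It follows that, for Lipschitz dynamics, T-mixing of Lipschitz observables at the rate $\exp[-\gamma t/(\ln t)^\eta]$ guarantees *physical ergodicity* if and only if $\eta<1/2$. The sufficiency extends to dynamics with singularities, under a logarithmic moment condition. At $\eta=1/2$ we construct a T-mixing system in which almost no trajectory has a time average.

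# I. INTRODUCTION

The identification of time averages with ensemble averages goes back to Boltzmann. At equilibrium it rests on two classical results. Birkhoff's theorem ensures that time averages exist, and Khinchin's criterion identifies their value when the autocorrelation function decays [1]. Both require the initial phases to be drawn from an invariant distribution.

A driven, thermostatted system is not prepared in this way. Its initial distribution is smooth, whereas its nonequilibrium steady state (NESS) is typically carried by a set of zero volume. Birkhoff's theorem then applies to a set of phases that the preparation misses. To see what can replace it, we recall three lines of work.

*(i) T-mixing*

Evans, Williams, Searles and Rondoni [2] formulated relaxation in terms of correlations computed with the initial distribution (see also [3]). They showed that $\Omega$T-mixing is equivalent to the convergence of ensemble averages, and that weak T-mixing (wT-mixing) of smooth observables makes the limit independent of the initial ensemble. To reach single trajectories they made two further hypotheses: that infinite time averages exist almost everywhere, and that wT-mixing holds for the characteristic functions of their level sets. They called the resulting uniqueness of time averages physical ergodicity.

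*(ii) Ensembles and single trajectories*

The first of these hypotheses is a real restriction. For intermittent maps with several neutral fixed points, smooth ensembles may converge while time averages diverge almost everywhere [4]. Newman and Ashwin give a $C^1$ flow whose attracting measure does not describe typical trajectories [5]. Relaxation is very slow in these examples, which raises the question of how fast it must be.

The closest positive result in the literature is due to Ben Ovadia and Rodriguez Hertz [6], and concerns $C^{1+\beta}$ diffeomorphisms of closed manifolds. They prove that an exponentially fast limit of the volume is an SRB measure, and that it is ergodic if wT-mixing is also exponential. For an ergodic limit, they show that the time averages of almost every trajectory converge along a sequence of times of upper density one. Maldonado proved that, under exponential wT-mixing, the limit is Bernoulli [7].

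*(iii) Two-time correlations*

The variance of a time average is the mean of the two-time correlation function over a square. The usual laws of large numbers for nonstationary signals therefore assume that this function is small on most of the square [8, 9], and the extension of Khinchin's criterion to aging systems assumes a scaling form for it [10]. T-mixing supplies neither. In a chaotic system it controls only two thin wedges, one along the diagonal and one along the axes.

In this paper we show that the two wedges suffice, and we find how thin they may be. This replaces both additional hypotheses of [2] by a rate of decay for smooth observables. Compared with [6], we obtain convergence along all times, with error bounds, for subexponential rates and for dynamics that need not be differentiable or even continuous. We then show that the rate required is sharp.

# II. T-MIXING WITH A RATE

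Let $\mathcal M$ be a separable metric space with distance $d$, and let $S^t$, $t\ge0$, be a jointly measurable semigroup on $\mathcal M$. For maps, times are integers and time integrals are read as sums. The initial probability distribution $\mu_0$ is arbitrary, $\mu_t$ is its image under $S^t$, and $\langle\cdot\rangle_t$ is the corresponding average. We write $\|A\|$ for the supremum of $|A|$ plus the Lipschitz constant of $A$, and $\|X\|_2=\langle X^2\rangle_0^{1/2}$. The letter $C$ denotes constants that may change from line to line.

Let $\mu_\infty$ be an invariant probability distribution. We call the system *physically ergodic* if, for $\mu_0$-almost every $\Gamma$,

$$\overline A(\Gamma;t)\equiv\frac1t\int_0^tA(S^s\Gamma)\,ds\;\xrightarrow[t\to\infty]{}\;\langle A\rangle_\infty \tag{1}$$

for all bounded continuous $A$. The existence of the limit is part of this statement. It automatically extends to every initial ensemble that has a density with respect to $\mu_0$.

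For $0\le\eta\le1$, we call the system *T-mixing of order $\eta$* if there is $\gamma>0$ such that, for all bounded Lipschitz $A,B$ and all $t\ge3$,

$$\left|\langle(A\circ S^t)B\rangle_0-\langle A\rangle_\infty\langle B\rangle_0\right|\le C\|A\|\|B\|e^{-g(t)},\qquad g(t)=\frac{\gamma t}{(\ln t)^\eta}. \tag{2}$$

The case $B=1$ is the ensemble relaxation expressed by $\Omega$T-mixing. Subtracting that case gives wT-mixing. The order $\eta=0$ means exponential decay.

We also need to limit the sensitivity to initial conditions. Suppose that for each $u\in[0,1]$ there is a measurable function $h_u$, with values in $[1,\infty]$, such that

$$d(S^u\Gamma,S^u\Gamma')\le h_u(\Gamma)\,d(\Gamma,\Gamma'),\qquad \langle(\ln h_u)^p\rangle_s\le\lambda^p \tag{3}$$

for all $\Gamma\ne\Gamma'$ and all $0\le s\le\infty$. By $p=\infty$ we mean $h_u\le e^\lambda$, that is, Lipschitz dynamics. For finite $p$, the function $h_u$ may diverge at singularities such as those produced by hard collisions. If it diverges as a power of the distance to a singular set, (3) asks only that the distributions $\mu_s$ do not concentrate too strongly near that set.

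### II.1 An example: smooth thermostatted flows

Let $\dot\Gamma=G(\Gamma)$ be a smooth flow on a closed manifold, and let $\mu_0$ have a smooth positive density $f_0$. Then (3) holds with $p=\infty$. Here (2) follows from wT-mixing alone. Suppose that for some $k$,

$$\left|\langle(A\circ S^t)B\rangle_0-\langle A\rangle_t\langle B\rangle_0\right|\le C\|A\|_{C^k}\|B\|_{C^k}e^{-g(t)}. \tag{4}$$

Smoothing $A$ and $B$ on the scale $e^{-g(t)/(2k+1)}$ gives the same bound for Lipschitz norms, with $\gamma/(2k+1)$ in place of $\gamma$. The dissipation function $\Omega=-\mathrm{div}(f_0G)/f_0$ is smooth and has $\langle\Omega\rangle_0=0$. The Dissipation Theorem [11] reads

$$\langle A\rangle_t=\langle A\rangle_0+\int_0^t\langle(A\circ S^s)\Omega\rangle_0\,ds. \tag{5}$$

Taking $B=\Omega$ shows that the integral converges, with a tail of the same order $\eta$. By compactness the limits define an invariant distribution $\mu_\infty$, and (2) holds with a smaller $\gamma$.

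# III. CONVERGENCE OF TIME AVERAGES FROM TWO-TIME CORRELATIONS

This section concerns a single signal and uses no property of phase space. Let $a(s)$ be a real, jointly measurable random signal with $\|a(s)\|_2\le1$. We have in mind $a(s)=A\circ S^s-\langle A\rangle_\infty$. Write $\bar a(t)$ for its average over $[0,t]$, and $\Phi(s,s')=\langle a(s)a(s')\rangle_0$.

Fix $t\ge1$, $\ell\ge2$ and $\varepsilon\ge0$. Suppose that there is a bounded measurable function $c$ such that, for $\sqrt t\le s\le s'\le t$,

$$|\Phi(s,s')-c(s'-s)|\le\varepsilon\qquad\text{if } s'-s\le s/\ell, \tag{6}$$

$$|\Phi(s,s')|\le\varepsilon\qquad\text{if } s'\ge\ell s. \tag{7}$$

We do not assume that $c$ decays. For large $\ell$, the pairs of times covered by (6) and (7) form only a fraction $O(1/\ell)$ of the square $[0,t]^2$.

**Result 1.** *Conditions (6) and (7) imply*

$$\langle\bar a(t)^2\rangle_0\le4\,t^{-\kappa/W}+6000\,W\varepsilon,\qquad W=(\ell\ln\ell)^2,\quad\kappa=1/11000. \tag{8}$$

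The numerical constants have not been optimized. The idea is the following. If doubling the averaging time hardly reduces the variance, then neighbouring block averages are nearly equal. A chain of such blocks would carry memory across a time ratio $\ell$, which (7) forbids. Cutting a long orbit into blocks on which the steady state can be used is a device of [6]. The parallelogram identity below is familiar from proofs of the mean ergodic theorem [12].

### III.1 Derivation

Let $b\ge2$ be the smallest integer with $2^b\ge2\ell$, and put $Q=9b\,4^b$. Since $2^b<4\ell$ and $b\le3\log_2\ell$, we have $bQ\le2700\,W$. Let $J=\lfloor\log_2t\rfloor$. If $J<16b$, then $\ln t\le48\ln\ell$ and the right side of (8) exceeds 1. We may therefore assume $J\ge16b$.

Define the block averages and their stationary variances by

$$Y_j(s)=2^{-j}\int_s^{s+2^j}a(u)\,du,\qquad V_j=4^{-j}\int_0^{2^j}\!\!\int_0^{2^j}c(|u-u'|)\,du\,du', \tag{9}$$

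and let $D_j=V_j-V_{j+1}$. Put

$$j_0=\lceil J/2\rceil,\qquad k=\lfloor J/4b\rfloor,\qquad j_1=j_0+kb.$$

Then $2^{j_0+b}\ge\sqrt t$ and $2^{j_1+b+1}\le t^{7/8}$. Up to equation (13), all the times we use lie between $2^{j_0+b}$ and $2^{j_1+b+1}$.

If $s\ge2^{j+b}$, then $2^{j+1}\le s/\ell$, so (6) covers every pair of times in $[s,s+2^{j+1}]$. The squared norms of $Y_j(s)$ and $Y_j(s+2^j)$ are thus within $\varepsilon$ of $V_j$. That of their mean, $Y_{j+1}(s)$, is within $\varepsilon$ of $V_{j+1}$. The parallelogram identity gives

$$\|Y_j(s+2^j)-Y_j(s)\|_2^2\le4(D_j+2\varepsilon),\qquad\|Y_{j+1}(s)-Y_j(s)\|_2^2\le D_j+2\varepsilon. \tag{10}$$

Let $Z_j=Y_j(2^{j+b})$. To pass from $Z_j$ to $Z_{j+1}$, translate the block $2^b$ times by its own length, and then double it. By (10),

$$\|Z_{j+1}-Z_j\|_2\le3\cdot2^b\sqrt{D_j+2\varepsilon}.$$

Add $b$ consecutive inequalities of this kind and apply the Cauchy–Schwarz inequality. The $D_j$ telescope, so that

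$$\|Z_{j+b}-Z_j\|_2^2\le Q\,(V_j-V_{j+b}+2b\varepsilon). \tag{11}$$

The times in $Z_j$ are at most $2^{j+b+1}$, and those in $Z_{j+b}$ are at least $2^{j+2b}$. Their ratio is at least $\ell$, so (7) gives $|\langle Z_jZ_{j+b}\rangle_0|\le\varepsilon$. The left side of (11) is therefore at least $V_j+V_{j+b}-4\varepsilon$, and

$$V_{j+b}\le rV_j+(1-r)(bQ+2)\varepsilon,\qquad r=\frac{Q-1}{Q+1}\le e^{-2/Q}. \tag{12}$$

We iterate (12) $k$ times, starting from $V_{j_0}\le1+\varepsilon$. Since $k\ge J/8b$ and $J\ge\ln t$,

$$V_{j_1}\le e^{-J/4bQ}+(bQ+3)\varepsilon\le t^{-\kappa/W}+(2700\,W+3)\varepsilon. \tag{13}$$

Finally, divide $[0,t]$ into an initial piece of length between $2^{j_1+b}$ and $2^{j_1+b+1}$, followed by blocks of length $2^{j_1}$. The initial piece contributes at most $t^{-1/8}$ to $\|\bar a(t)\|_2$. By (6), each block average has squared norm at most $V_{j_1}+\varepsilon$. Hence

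$$\langle\bar a(t)^2\rangle_0\le2t^{-1/4}+2(V_{j_1}+\varepsilon).$$

Together with (13) and $W>1$, this proves (8).

### III.2 Single trajectories

If $\ell$ is fixed, (8) gives convergence in mean square as soon as $\varepsilon\to0$, at any rate. A logarithmic rate gives convergence with probability one. Suppose that $|a|\le1$, and that (6) and (7) hold for all large $t$ with

$$\ell(t)\le C(\ln t)^\eta,\qquad\varepsilon(t)\le C(\ln t)^{-q},\qquad0\le\eta<\tfrac12,\quad q>1+2\eta. \tag{14}$$

*Then $\bar a(t)\to0$ almost surely.*

Indeed, $W\le C(\ln t)^{2\eta}(\ln\ln t)^2$, so both terms of (8) are $O((\ln t)^{-1-\delta})$ for some $\delta>0$. For each integer $m\ge1$ they are summable along $t_n=\lceil(1+1/m)^n\rceil$. By Chebyshev's inequality and the Borel–Cantelli lemma, $\bar a(t_n)\to0$ almost surely. For $t<t'$ we have $|\bar a(t')-\bar a(t)|\le2(t'-t)/t'$, and so $\limsup|\bar a(t)|\le2/m$. Letting $m\to\infty$ completes this standard subsequence argument (cf. [8]).

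# IV. PHYSICAL ERGODICITY UNDER T-MIXING

**Result 2.** *Suppose that the system is T-mixing of order $\eta<1/2$, and that (3) holds with $p>4/(1-2\eta)$. Then the system is physically ergodic, and $\mu_\infty$ is weakly mixing.*

*If $p=\infty$ and $\eta=0$, put $\ell=\max(2,4\lambda/\gamma)$. Then for bounded Lipschitz $A$,*

$$\left\langle\left(\overline A(\cdot\,;t)-\langle A\rangle_\infty\right)^2\right\rangle_0\le C\|A\|^2t^{-\alpha},\qquad\alpha=\frac{\kappa}{(\ell\ln\ell)^2}. \tag{15}$$

*In that case the error along almost every trajectory is $O(t^{-\alpha'})$ for every $\alpha'<\alpha/3$.*

To prove this, normalize $\|A\|\le1/2$, and put

$$a=A-\langle A\rangle_\infty,\qquad a(s)=a\circ S^s,\qquad c(u)=\langle a\,(a\circ S^u)\rangle_\infty.$$

We first replace $a\circ S^u$ by a Lipschitz function. Applying (3) along the trajectory, in steps of length at most one, gives

$$d(S^u\Gamma,S^u\Gamma')\le H_u(\Gamma)\,d(\Gamma,\Gamma'),$$

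where $H_u$ is a product of at most $u+1$ factors. By Minkowski's inequality, the $L^p(\mu_s)$ norm of $\ln H_u$ is at most $\lambda(u+1)$ for every $0\le s\le\infty$.

For $z\ge1$, the set where $\ln H_u>\lambda z(u+1)$ therefore has $\mu_s$-probability at most $z^{-p}$. On its complement, $a\circ S^u$ has Lipschitz constant at most $e^{\lambda z(u+1)}$. McShane's extension theorem [13], followed by truncation, gives a function $B_u$ on all of $\mathcal M$ with the same bound on its Lipschitz constant, such that

$$|B_u|\le1,\qquad\langle|B_u-a\circ S^u|\rangle_s\le2z^{-p}\quad(0\le s\le\infty).$$

Now $\Phi(s,s+u)=\langle a\,(a\circ S^u)\rangle_s$. Applying (2) to the pair $(aB_u,1)$ gives

$$|\Phi(s,s+u)-c(u)|\le4z^{-p}+Ce^{\lambda z(u+1)-g(s)}. \tag{16}$$

Applying it to the pair $(a,B_s)$, and using $\langle a\rangle_\infty=0$, gives

$$|\Phi(s,s')|\le2z^{-p}+Ce^{\lambda z(s+1)-g(s')}. \tag{17}$$

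If $p=\infty$, we take $z=1$ and the terms in $z^{-p}$ are absent. Otherwise we take $z=(\ln t)^\zeta$, where

$$0<\zeta<\tfrac12-\eta,\qquad p\zeta>1+2(\eta+\zeta).$$

Such a $\zeta$ exists because $p>4/(1-2\eta)$. Choose $\ell=\max(2,4\lambda/\gamma)\,z\,(\ln t)^\eta$.

For large $t$ and $\sqrt t\le s\le t$, we have $s/\ell\ge1$ and $g(s)\ge4\lambda zs/\ell$. The exponent in (16) is thus at most $-g(s)/2$ when $u\le s/\ell$. The exponent in (17) is at most $-g(s')/2$ when $\ell s\le s'\le t$. Conditions (6) and (7) follow, with

$$\varepsilon=4z^{-p}+Ce^{-g(\sqrt t)/2}.$$

These values satisfy (14), with $\eta+\zeta$ in place of $\eta$ and $q=p\zeta$ when $p$ is finite. Hence (1) holds almost surely for $A$. On a separable metric space, weak convergence is determined by a countable family of bounded Lipschitz functions, so one null set serves for all bounded continuous observables.

When $p=\infty$ and $\eta=0$, the number $\ell$ is constant and (8) gives (15). For $\nu>3/\alpha$ and $t_n=\lceil n^\nu\rceil$, the probabilities that $|\bar a(t_n)|>1/n$ are $O(n^{2-\nu\alpha})$, hence summable. Between consecutive $t_n$ the average changes by $O(1/n)$. The error is therefore almost surely $O(t^{-1/\nu})$.

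For weak mixing, take two independent copies of the system and the signal $a(S^s\Gamma)\,a(S^s\Gamma')$. Its correlation function $\Phi^2$ satisfies (6) and (7) with $c^2$ and $2\varepsilon$. By (13), the time averages of $a\otimes a$ tend to zero in $L^2(\mu_\infty\times\mu_\infty)$ along a sequence of averaging times. Thus $a\otimes a$ is orthogonal to every invariant function of the pair.

If $\varphi$ is an eigenfunction of the steady state dynamics, then $\varphi\otimes\varphi^*$ is invariant, whence $\langle a\varphi\rangle_\infty=0$. Bounded Lipschitz functions are dense in $L^2(\mu_\infty)$, so $\varphi$ is constant. This completes the proof.

# V. THE EXPONENT 1/2 IS THE THRESHOLD

**Result 3.** *Both terms of (8) are optimal up to absolute constants. Moreover, there is a Lipschitz map of a compact cylinder, with an absolutely continuous initial distribution, that is T-mixing of order $1/2$ and for which the time average of a smooth observable diverges almost everywhere.*

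T-mixing of order $1/2$ implies T-mixing of every larger order. Results 2 and 3 therefore show that, in the class of Lipschitz dynamics, T-mixing of order $\eta$ guarantees physical ergodicity if and only if $\eta<1/2$.

We work in discrete time. All the examples contain a slowly drifting component. We hide its drift, on short windows, behind a small stationary noise.

### V.1 A family of Gaussian signals

Let $\rho\ge0$ be a smooth, even, positive definite function, with $\rho(0)=1$, that vanishes outside $(-1,1)$. The normalized autocorrelation of a bump function will do. Choose $x_0>0$ so that $\rho\ge1/2$ on $[-x_0,x_0]$. On that interval put $R=-\ln\rho$ and $R_2=\max|R''|$.

Let $K$ and $\tau$ be smooth increasing functions on $[n_0/2,\infty)$, with $K'\le1$ and $1\le K(m)\le m/2$ for $m\ge n_0$. Let $\psi$ be smooth, increasing and concave, with $\psi(0)=0$. Denote by $\theta(m)$ the maximum of $\tau'$ on $[m/2,m]$, and suppose that for all $m\ge n_0$,

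$$\theta(m)K(m)\le x_0,\qquad R_2\,\theta(m)^2K(m)\le2\psi'(K(m)). \tag{18}$$

*Then there is a centred Gaussian sequence $X_n$, $n\ge n_0$, such that*

$$\langle X_nX_m\rangle=\begin{cases}e^{-\psi(m-n)}&\text{if }0\le m-n\le K(m),\\[2pt]0&\text{if }\tau(m)-\tau(n)\ge1.\end{cases} \tag{19}$$

To see this, let $I_m$ be the set of integers $n\ge n_0$ in $[m-K(m),m]$, and abbreviate $K=K(m)$, $\theta=\theta(m)$. On $I_m$ consider the kernel

$$\Delta(n,n')=\psi(|n-n'|)-R(\tau(n)-\tau(n')).$$

Take real numbers $x_n$, $n\in I_m$, with zero sum. The function $\Xi(v)=\sum_{n\le v}x_n$ is supported in an interval of length at most $K$.

For $0\le u\le K$ we have

$$\psi(u)=\psi'(K)\,u+\int_0^K\min(u,w)\,|\psi''(w)|\,dw.$$

The kernel $\min(|n-n'|,w)$ is half the squared $L^2$ distance between the characteristic functions of $[n,n+w]$ and $[n',n'+w]$. Its quadratic form on our vector is thus nonpositive. Also, $\sum x_nx_{n'}|n-n'|=-2\int\Xi^2$.

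Integration by parts in both variables bounds the absolute value of the quadratic form of $R(\tau(n)-\tau(n'))$ by

$$R_2\theta^2\Big(\int|\Xi|\Big)^2\le R_2\theta^2K\int\Xi^2.$$

Therefore, by (18),

$$\sum_{n,n'}x_nx_{n'}\Delta(n,n')\le\left[R_2\theta^2K-2\psi'(K)\right]\int\Xi^2\le0. \tag{20}$$

Schoenberg's theorem [14] states that if a symmetric kernel $\Delta$ vanishes on the diagonal and has a nonpositive quadratic form on vectors of zero sum, then $e^{-\Delta}$ is positive semidefinite. Thus $e^{-\Delta}$ is a Gram matrix on each $I_m$.

We now complete this band of entries in the manner of [15]. Since $I_m\setminus\{m\}\subset I_{m-1}$, we can choose unit vectors $v_m$ in a Hilbert space one at a time, adding a dimension when needed, so that their Gram matrix on every $I_m$ is $e^{-\Delta}$. The kernel

$$(v_n,v_m)\,\rho(\tau(n)-\tau(m))$$

is a product of positive semidefinite kernels, and hence a covariance. It satisfies (19).

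### V.2 The two terms of the bound

For large $\ell$ and $n_0\ge\ell$, take

$$K(x)=x/\ell,\qquad\tau(x)=\frac{\ln x}{\ln\ell},\qquad\psi(u)=\alpha_1\ln(1+u),\qquad\alpha_1=\frac{4R_2}{W}. \tag{21}$$

Then $\theta K=2/(\ell\ln\ell)$ and $R_2\theta^2K=\alpha_1/K\le2\psi'(K)$, so (18) holds. The signal $a(n)=X_n$, set to zero for $n<n_0$, satisfies (6) and (7) with $\varepsilon=0$ for all large $t$.

The average of the $k=\lfloor n/\ell\rfloor$ values starting at time $n$ has variance at least $n^{-\alpha_1}$. This average equals $[(n+k)\bar a(n+k)-n\bar a(n)]/k$. Hence $\langle\bar a(t)^2\rangle$ is not $o(t^{-\alpha_1})$, and the exponent in (8) has the correct order $1/W$.

For the second term, take a Gaussian signal with covariance $v\,\rho(\ln(n/m)/\ln\ell)$, where $0<v\le1$. It satisfies (6) and (7) with $c\equiv v$ and $\varepsilon=v\max|\rho''|/2W$. Its covariance is nonnegative, and for large $\ell$ it is at least $v/2$ when both times lie in $[t/2,t]$. So $\langle\bar a(t)^2\rangle\ge v/10$ for large $t$, and this is a constant multiple of $W\varepsilon$.

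### V.3 A signal at the threshold

Now take $\beta=81R_2$ and

$$K(x)=\frac{x}{\sqrt{\ln x}},\qquad\tau(x)=\frac{4\ln x}{\ln\ln x},\qquad\psi(u)=\frac{\beta}{\ln\ln16}-\frac{\beta}{\ln\ln(u+16)}. \tag{22}$$

For large $m$ we have $\theta\le9/(m\ln\ln m)$. Thus $\theta K\to0$, and

$$R_2\theta^2K\le\frac{\beta}{K\ln m\,(\ln\ln m)^2}\le2\psi'(K).$$

Also $\tau(m)-\tau(K(m))\to2$. For large $n_0$, (18) holds, and the covariance (19) vanishes whenever $n\le K(m)$. The essential point is that $\psi$ is bounded.

Given the $X_n$, choose independent signs $\sigma_n=\pm1$ with means $\frac12\sin X_n$. Construct a stationary sequence of signs in the same way from the stationary Gaussian covariance $e^{-\psi(|u|)}$. We have three properties:

(a) Any word of length at most $K(n)$ that starts at time $n$ has the stationary law.

(b) The signs with index at most $K(m)$ are independent of those with index at least $m$.

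(c) The probability of either value of a sign, conditional on the other signs, lies in $[1/4,3/4]$.

The stationary correlation function is

$$c(0)=1,\qquad c(u)=\frac{\sinh e^{-\psi(u)}}{4e}\quad(u\ge1). \tag{23}$$

It decreases to a limit $c(\infty)>0$, so $V_j\ge c(\infty)$ for all $j$.

Let $w$ be the distance between two independent uniform elements of $\{0,\dots,2^j-1\}$. Then $V_j$ is the mean of $c(w)$. Appending a random binary digit to each element shows that $V_{j+1}$ is at least the mean of $c(2w+1)$. The probability that $w\le2^{j/2}$ is at most $3\cdot2^{-j/2}$. For larger $w$,

$$c(w)-c(2w+1)\le C(w+1)\psi'(w)\le\frac{C}{j\ln^2j}.$$

Hence $D_j\le C/(j\ln^2j)$.

Divide $[2^J,2^{J+1})$ into blocks of length $2^j$, where $2^{j+1}\le K(2^J)<2^{j+2}$. There are at most $4\sqrt J$ blocks, and $j/J\to1$. By (a), each block average has norm $\sqrt{V_j}$, and neighbouring ones differ in norm by $2\sqrt{D_j}$, as in (10). Thus

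$$\Big\|2^{-J}\!\!\sum_{2^J\le n<2^{J+1}}\!\!\sigma_n\Big\|_2\ge\sqrt{c(\infty)}-8\sqrt{JD_j}\ge\sqrt{c(\infty)}-\frac{C}{\ln J}. \tag{24}$$

The time average of the signs therefore does not tend to zero in mean square, although (6) and (7) hold with $\varepsilon=0$ and $\ell=\sqrt{\ln t}$. So the condition $\eta<1/2$ in (14) cannot be relaxed either.

### V.4 The dynamical system

We encode the signs in an expanding circle map, using the distribution function coding familiar from the study of $g$-measures [16]. As in the example of [5], a second, decaying coordinate serves as a clock.

Let $L$ be the left shift on sequences $\omega=(\omega_0,\omega_1,\dots)$ of signs. Let $P_n$ be the law of $(\sigma_n,\sigma_{n+1},\dots)$, and $P_\infty$ the stationary law. Define $P_s$ for real $s\ge n_0$ by linear interpolation, so that $L$ carries $P_s$ to $P_{s+1}$. Let $F_s(\omega)$ be the $P_s$-probability of the sequences that precede $\omega$ in lexicographic order.

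By (c), $F_s$ is continuous and carries $P_s$ to Lebesgue measure on $[0,1]$. It maps the sequences with $k$ prescribed initial signs onto an interval of positive length at most $(3/4)^k$. Modulo 1, it identifies only adjacent endpoints of such intervals, and $L$ respects these identifications. The formula

$$T_s(F_s(\omega))=F_{s+1}(L\omega)\pmod1$$

therefore defines a continuous circle map of degree two. By (c), removing the first sign multiplies probabilities by at most 4, so $T_s$ has Lipschitz constant at most 4.

By (a), $F_n$ and $F_\infty$ agree at the endpoints of the intervals of depth $\lfloor K(n)\rfloor$. Hence $\sup|F_n-F_\infty|\le(3/4)^{K(n)-1}$. Put

$$y(s)=\int_s^\infty(3/4)^{K(u)}\,du,\qquad y(\infty)=0.$$

Using linear interpolation on each $[n,n+1]$, and adding over consecutive intervals, we obtain

$$\sup_\omega|F_s(\omega)-F_{s'}(\omega)|\le4\,|y(s)-y(s')|,\qquad n_0\le s,s'\le\infty. \tag{25}$$

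Since $K$ increases, $|y(s+1)-y(s'+1)|\le|y(s)-y(s')|$. Writing $x=F_s(\omega)$ and comparing it with $F_{s'}(\omega)$, we find that the distance between $T_sx$ and $T_{s'}x$ is at most $20|y(s)-y(s')|$. Consequently

$$S(x,y(s))=(T_sx,\;y(s+1)) \tag{26}$$

is a Lipschitz map of the cylinder $(\mathbb R/\mathbb Z)\times[0,y(n_0)]$.

Take $d\mu_0=e^{-(s-n_0)}\,dx\,ds$. This has a bounded density with respect to area, positive for $y>0$. Let $\mu_\infty$ be Lebesgue measure on the circle $y=0$, which is invariant and has zero area.

*T-mixing.* Let $\|A\|,\|B\|\le1$, let $t$ be large, and put $k=\lfloor K(t)/3\rfloor$. The phases with $s>k$ have probability at most $Ce^{-k}$. For $s\le k$ write $x=F_s(\omega)$, so that

$$S^t(x,y(s))=\big(F_{s+t}(L^t\omega),\,y(s+t)\big).$$

Up to an error $(3/4)^k$, the value of $B$ is a function of the first $k$ signs of $\omega$. By (25), up to an error $5y(t)+(3/4)^k$, the value of $A\circ S^t$ is a function of the first $k$ signs of $L^t\omega$. This function may be taken independent of $s$, with $P_\infty$-mean within $(3/4)^k$ of $\langle A\rangle_\infty$.

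The law $P_s$ is a mixture of two laws $P_n$. Under each of them the first word involves indices at most $2k\le K(n+t)$, and the second begins at index $n+t$. By (b) the two words are independent, and by (a) the second has the stationary law. The left side of (2) is therefore at most

$$C\left[e^{-k}+(3/4)^k+y(t)\right]\le Ce^{-\gamma K(t)}$$

for some $\gamma>0$. This is T-mixing of order $1/2$.

*Divergence.* The first sign $\omega_0$ is a step function of $x=F_\infty(\omega)$, with zero mean. Choose a smooth function $A(x)$ of zero mean whose $L^2(dx)$ distance from this step function is less than $\frac12\sqrt{c(\infty)}$. Put $\tilde A=A\circ F_\infty$. Since $P_n\to P_\infty$ weakly, (24) shows that under $P_{n_0}$ the time averages of $\tilde A(L^n\omega)$ do not tend to zero in mean square. Their means do tend to zero.

By (b), every tail event is independent of every finite collection of signs, and so has probability 0 or 1. If these time averages converged with positive probability, they would converge almost surely to a constant. By bounded convergence that constant would be zero and the convergence would hold in mean square, which is a contradiction.

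The averages therefore diverge $P_{n_0}$-almost surely. The set on which they diverge is shift invariant, so the same holds for every $P_s$ with $s$ finite. By (25), $A(S^t(x,y(s)))-\tilde A(L^t\omega)\to0$. Thus $\overline A(\Gamma;t)$ diverges for $\mu_0$-almost every $\Gamma$, and Result 3 is proved.

The zero–one argument applies to every continuous observable. The set of phases whose time average exists and lies in a given interval always has probability 0 or 1. Hence this system also satisfies the wT-mixing condition that [2] imposes on such sets. Only the assumed existence of time averages fails.

# VI. PHYSICAL CONSIDERATIONS

For a smooth thermostatted system on a compact phase space, Section II.1 and Result 2 reduce the theory of relaxation to the single hypothesis (4), with $\eta<1/2$. Under it, almost every trajectory satisfies

$$\lim_{t\to\infty}\overline A(\Gamma;t)=\langle A\rangle_0+\int_0^\infty\langle(A\circ S^s)\Omega\rangle_0\,ds \tag{27}$$

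for every Lipschitz $A$. The transient time correlation formula then predicts the result of one long experiment, at any field for which (4) holds. As in [2], the mixing property is a hypothesis. We have not proved it for any particular many-particle model.

The nearly exponential rate in (2) is needed only to overcome the exponential growth of Lipschitz constants. Conditions (6) and (7) concern one observable, and (14) requires only logarithmic accuracy. They place no a priori restriction on the decay of $c$, and so are compatible with long time tails. In the language of aging [10], (14) says that aging which destroys time averages cannot be confined to lags between $s/(\ln s)^\eta$ and $s(\ln s)^\eta$ when $\eta<1/2$.

Fast relaxation does not imply fast decay of correlations within the steady state. The construction of Section V.4 applies unchanged to the choice (21), and gives a Lipschitz map that is exponentially T-mixing. By (23), the steady state correlations of its step function decay only as $u^{-\alpha_1}$. This step function can be approximated to within $\delta$ in $L^1$ by functions of norm $O(1/\delta)$, so the steady state cannot be exponentially mixing for Lipschitz observables. Maldonado [7] leaves open the corresponding question for $C^{1+\beta}$ diffeomorphisms. For Lipschitz maps the answer is negative.

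The map (26) is Lipschitz, but we do not claim that it is smooth, and it is not invertible. We do not know whether smoothness together with time reversibility permits slower rates in Result 2.

# VII. CONCLUSION

We have shown that the existence of time averages, which was assumed in the T-mixing theory of relaxation, follows from the decay of transient correlations. The basic estimate (8) holds at finite times, involves a single observable, and is optimal in both its terms. It yields physical ergodicity for T-mixing of any order $\eta<1/2$, including dynamics with singularities, and a power law error bound for exponentially T-mixing Lipschitz systems.

At order $1/2$ the conclusion fails. All smooth ensembles may then relax to the same steady state, faster than $\exp(-t^\delta)$ for every $\delta<1$, while almost no individual trajectory has a time average.

**REFERENCES**

1. A.I. Khinchin, *Mathematical Foundations of Statistical Mechanics*, Dover, New York (1949)

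2. D.J. Evans, S.R. Williams, D.J. Searles, L. Rondoni, *On the relaxation to nonequilibrium steady states*, arXiv:1602.05808 (2016)

3. O.G. Jepps, L. Rondoni, *A dynamical-systems interpretation of the dissipation function, T-mixing and their relation to thermodynamic relaxation*, J. Phys. A **49** 154002 (2016)

4. D. Coates, I. Melbourne, A. Talebi, *Natural measures and statistical properties of non-statistical maps with multiple neutral fixed points*, arXiv:2407.07286 (2024)

5. J. Newman, P. Ashwin, *Attracting measures*, arXiv:2506.02136 (2025)

6. S. Ben Ovadia, F. Rodriguez Hertz, *Exponential volume limits*, arXiv:2308.03910 (2023)

7. A. Maldonado, *Exponentially mixing SRB measures are Bernoulli*, arXiv:2504.04044 (2025)

8. R. Lyons, *Strong laws of large numbers for weakly correlated random variables*, Michigan Math. J. **35** 353 (1988)

9. C.R. Shalizi, *A simple non-stationary mean ergodic theorem, with bonus weak law of large numbers*, arXiv:2203.09085 (2022)

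10. S. Burov, R. Metzler, E. Barkai, *Aging and nonergodicity beyond the Khinchin theorem*, Proc. Natl. Acad. Sci. USA **107** 13228 (2010)

11. D.J. Evans, D.J. Searles, S.R. Williams, *On the fluctuation theorem for the dissipation function and its connection with response theory*, J. Chem. Phys. **128** 014504 (2008)

12. G. Birkhoff, *The mean ergodic theorem*, Duke Math. J. **5** 19 (1939)

13. E.J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. **40** 837 (1934)

14. I.J. Schoenberg, *Metric spaces and positive definite functions*, Trans. Amer. Math. Soc. **44** 522 (1938)

15. H. Dym, I. Gohberg, *Extensions of band matrices with band inverses*, Linear Algebra Appl. **36** 1 (1981)

16. A.N. Quas, *Non-ergodicity for $C^1$ expanding maps and g-measures*, Ergodic Theory Dynam. Systems **16** 531 (1996)
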